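\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\bfp{{\rm\bf p}}
\def\rats{{\mathbb{Q}}}
\def\ints{{\mathbb{Z}}}
\def\ex{\operatorname{ex}}
\def\proof{\noindent{\rm\bf Proof:\quad}}
\def\qed{{\hfill{\large $\Box$}}}

\title{\bf The number of ramified coverings of the sphere in arbitrary genus,
and the optimality of the general form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $g\ge2$, the generating series for ramified coverings of the sphere by a
surface of genus $g$ is expressed through an explicit determinant of order $9g-9$.
Its expansion is the general form of Goulden and Jackson, which has $e^{O(\sqrt g)}$ terms.
We prove that, for large $g$, every expression of the same kind has at least $e^{\sqrt g/10}$ terms.
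We also prove that counting the coverings is $\#{\rm P}$-complete, and that the coefficients
of the general form, including the Witten--Kontsevich numbers, are $\#{\rm P}$-hard.
Under the counting exponential time hypothesis, the exponent $\sqrt g$ is optimal for all
algorithms up to a factor $\log g$. The lower bounds rest on two congruences.
\end{abstract}

\section{Introduction and Background}

For a partition $\alpha$ of $n$ with $m$ parts, let $\mu^{(g)}(\alpha)$ count the connected
coverings of the sphere of genus $g$ with ramification type $\alpha$ over infinity and
$r=n+m+2g-2$ further simple branch points. Thus $n!\,\mu^{(g)}(\alpha)$ is the number of
transitive $r$-tuples of transpositions in $\mathfrak S_n$ whose product has cycle type $\alpha$.
The Hurwitz Enumeration Problem asks for an explicit expression for these numbers.
Our purpose is to determine how explicit such an expression can be when the genus is not fixed.

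Write $l(\alpha)$ for the number of parts of $\alpha$, and $|\alpha|$ for their sum. If $m_i$ parts equal $i$,
put $|{\rm Aut}\,\alpha|=\prod_i m_i!$ and $\vartheta(\alpha)=\prod_i i^{m_i}m_i!$. Let
$$
F_g(x,\bfp)=\sum_\alpha\frac{\mu^{(g)}(\alpha)}{r!}\,p_\alpha x^n,\qquad
\psi_i=\sum_{k\ge1}k^{i-1}a_kp_ks^k,
$$
where $a_k=k^k/(k-1)!$ and $s=xe^{\psi_0}$. Goulden and Jackson~\cite{GJ} proved that
\begin{equation}\label{e1}
5760\,F_2=\frac{5\psi_4-12\psi_3+7\psi_2}{(1-\psi_1)^3}
+\frac{29\psi_2\psi_3-25\psi_2^2}{(1-\psi_1)^4}+\frac{28\psi_2^3}{(1-\psi_1)^5},
\end{equation}
and conjectured for $g\ge2$ the {\em general form}
\begin{equation}\label{e2}
F_g=\sum_\theta K^{(g)}_\theta\frac{\psi_\theta}{(1-\psi_1)^{2g-2+l(\theta)}}.
\end{equation}
Here $\psi_\theta=\psi_{\theta_1}\psi_{\theta_2}\cdots$, and $\theta$ runs over the partitions
with no part equal to $1$ for which $j=3g-3+l(\theta)-|\theta|$ lies between $0$ and $g$.
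Goulden, Jackson and Vakil~\cite{GJV} proved~(\ref{e2}) from the ELSV formula~\cite{ELSV},
and identified the coefficients as Hodge integrals:
\begin{equation}\label{e3}
K_\theta^{(g)}=\frac{(-1)^j}{|{\rm Aut}\,\theta|}\,
\langle\tau_{\theta_1}\tau_{\theta_2}\cdots\lambda_j\rangle_g .
\end{equation}

Much has been learned since. There are integrable hierarchies~\cite{Ok,Ka}, a topological
recursion~\cite{EMS}, and closed formulas as sums over graphs or permutations~\cite{BDKS,BDY}.
Uniform asymptotics for $j=0$~\cite{GYZ} and the common denominator of the Hodge
integrals~\cite{Ho} have been found recently. None of these results computes $\mu^{(g)}(\alpha)$ or
$K_\theta^{(g)}$ in polynomial time, although this can be done for $\alpha=(1^n)$~\cite{DYZ}.
Individual characters of $\mathfrak S_n$ are known to be hard to compute (see~\cite{IPP} and the
survey~\cite{Pa}), but we know of no earlier lower bound for $\mu^{(g)}(\alpha)$ or $K_\theta^{(g)}$.

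We first extend~(\ref{e1}) to all genera by a formula of polynomial size with no undetermined
coefficients. Define $\phi_j$, $\pi_k$ and $h_n$ by
$$
\phi_j=\frac1{1-\psi_1}\sum_{d\ge2}\psi_d\,[t^d]\binom{t-1}{j-1},\qquad
\pi_k=\frac{k!}{k^k}\sum_{j\ge k}(-1)^{j-k}\binom{j-1}{k-1}\phi_jz^j,
$$
$$
\sum_{n\in\ints}h_nt^n=\exp\Big(\sum_{k\ge1}\frac{\pi_kt^k}{ku}\Big).
$$

\begin{theorem}\label{T1}
For $g\ge2$ and $N=9g-9$,
$$
F_g=\frac1{(1-\psi_1)^{2g-2}}\,[u^{2g-2}z^N]\,\frac1{1-z}
\log\det\left(\sum_{n\ge0}\frac{e^{un(n+1-2j)/2}}{n!\,u^n}\,h_{n+i-j}\right)_{1\le i,j\le N}.
$$
In particular, $F_g$ is obtained from the $\psi_i$ by $g^{O(1)}$ arithmetic operations.
\end{theorem}

This is a short deduction from~(\ref{e2}). It combines the determinantal nature of the
Hurwitz series~\cite{Ok} with finite differences, which Kazarian and Lando~\cite{KL} used to
recover intersection numbers from Hurwitz numbers.

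Our main results are the next two theorems. The sum~(\ref{e2}) has $e^{O(\sqrt g)}$ terms, and
the first theorem shows that no other choice of linear forms, even one made separately for each term,
improves the order of the exponent.

\begin{theorem}\label{T2}
Suppose that $F_g=\sum_{i=1}^S P_i/(1-\psi_1)^{k_i}$, where each $k_i$ is an integer and each $P_i$ is a
product of homogeneous linear forms in $\psi_1,\psi_2,\ldots$ over $\mathbb C$.
If $g$ is sufficiently large, then $S\ge e^{\sqrt g/10}$.
\end{theorem}

The second concerns arbitrary algorithms. The {\em counting exponential time hypothesis}
$\#$ETH~\cite{DHMTW} asserts that, for some $c>0$, the satisfying assignments of
$3$-CNF formulas in $N$ variables cannot be counted in time $O(2^{cN})$.

\begin{theorem}\label{T3}
Let the genus and the parts of all partitions be given in unary.
\begin{enumerate}
\item[\rm(a)] The $K_\theta^{(g)}$ can be computed in time $e^{O(\sqrt g)}$, and
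$\mu^{(g)}(\alpha)$ in time $e^{O(\sqrt g)}n^{O(1)}$.
\item[\rm(b)] Under polynomial-time Turing reductions, computing $n!\,\mu^{(g)}(\alpha)$ is
$\#{\rm P}$-complete, and computing $K_\theta^{(g)}$ is $\#{\rm P}$-hard, even when $j=0$ in~(\ref{e3}).
\item[\rm(c)] If $\#${\rm ETH} holds, then in neither statement of {\rm(a)} can $O(\sqrt g)$ be
replaced by $o(\sqrt g/\log g)$.
\end{enumerate}
\end{theorem}

Thus, unless ${\rm FP}=\#{\rm P}$, the Hurwitz Enumeration Problem has no solution
that can be evaluated in polynomial time in all genera. Theorem~\ref{T2} is unconditional.
We have not been able to remove the factor $\log g$ from Theorem~\ref{T3}(c).

Throughout, $\ell$ is a prime, and a rational number is {\em $\ell$-integral} if its denominator is
prime to $\ell$. For positive integers $e=(e_1,\ldots,e_m)$, let $\nu(e;B)$ be the number of partitions
of $\{1,\ldots,m\}$ into blocks $I$ that all satisfy $\sum_{i\in I}e_i=B$.
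We shall show that $\nu$ can be read off, modulo $\ell$, both from the $\mu^{(g)}(\alpha)$ and from the
$K_\theta^{(g)}$.

\section{Proof of the determinantal formula}

Let $s_\lambda$ be the Schur function, written in the power sums $p_k$. Let $\chi^\lambda$ be the
corresponding character, $\chi^\lambda(1)$ its degree, and $c(\lambda)$ the sum of the contents of $\lambda$.
Frobenius's formula (see~\cite{Ok}) states that
\begin{equation}\label{e4}
\exp\Big(\sum_{g,\alpha}\mu^{(g)}(\alpha)\frac{u^r}{r!}\,p_\alpha\Big)
=\sum_\lambda\frac{\chi^\lambda(1)}{|\lambda|!}\,e^{uc(\lambda)}s_\lambda .
\end{equation}

\proof {\bf [Theorem~\ref{T1}]}
Regard the $\psi_i$ as indeterminates, and let $M$ be the matrix in the theorem. Putting $a=n-j$ gives
$$
M_{ij}=\sum_{a\ge-N}h_{a+i}\,\frac{e^{u(a(a+1)-j(j-1))/2}}{u^{a+j}(a+j)!}.
$$
Apply the Cauchy--Binet formula, writing the selected values of $a$ as $\lambda_k-k$.
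By the Jacobi--Trudi identity and its specialization
$\det(1/(\lambda_k-k+j)!)=\chi^\lambda(1)/|\lambda|!$, the determinant of $M$ is the right hand side
of~(\ref{e4}) at $p_k=\pi_k/u^{k+1}$, restricted to $l(\lambda)\le N$.
Since $z^k$ divides $\pi_k$, it follows that
\begin{equation}\label{e5}
\log\det M\equiv\sum_{g'\ge0}u^{2g'-2}F_{g'}(1,\pi)\pmod{z^{N+1}}.
\end{equation}

With $\Delta$ the forward difference operator in $t$, put
$$
\psi_d^*=\sum_{k\ge1}k^{d-1}a_k\pi_k=\sum_{j\ge1}\phi_jz^j\,(\Delta^{j-1}t^d)\big|_{t=1}.
$$
This is a polynomial in $z$ of degree at most $d+1$. It vanishes for $d=0,1$, because
$\phi_1=\phi_2=0$. For $d\ge2$, its value at $z=1$ is $\psi_d/(1-\psi_1)$, by Newton's interpolation formula.

Since $\psi_0^*=0$, we have $s=1$ at $(x,\bfp)=(1,\pi)$, and~(\ref{e2}) gives
$F_g(1,\pi)=\sum_\theta K_\theta^{(g)}\psi_\theta^*$. In this sum $l(\theta)\le3g-3$, so the degree in $z$
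is at most $3g-3+2l(\theta)\le N$. The value at $z=1$ is $(1-\psi_1)^{2g-2}F_g$, so the formula
follows from~(\ref{e5}).

For the last statement, replace $z$ by $u^2z$ and $M_{ij}$ by $u^{j-i}M_{ij}$. The entries
become power series in $u$ and $z$, and only terms of degree $O(g)$ are needed. Modulo $z$, the
matrix $M-I$ is strictly upper triangular. Hence the first $N(N+1)$ terms of
$\log\det M=\sum_{k\ge1}(-1)^{k-1}{\rm tr}\,(M-I)^k/k$ suffice. \qed

\medskip
\proof {\bf [Theorem~\ref{T3}(a)]}
Carry out this computation with the $\phi_j$ as indeterminates. Each $\phi_j$ is accompanied by
$z^j$, so the monomials that occur are indexed by partitions of integers at most $N$.
There are $e^{O(\sqrt g)}$ of them, and their coefficients have $g^{O(1)}$ digits.
The same is true after the $\phi_j$ are expressed in the $\psi_d/(1-\psi_1)$. This gives the $K_\theta^{(g)}$.

By Lagrange's theorem (\cite{GJ}, Lemma~3.1), for any partition $\beta$,
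$$
[x^np_\alpha]\,\frac{\psi_\beta}{1-\psi_1}
=\frac{\prod_ia_{\alpha_i}}{\vartheta(\alpha)}\,n^{m-l(\beta)}\,|{\rm Aut}\,\beta|\;
[y_\beta]\prod_{i=1}^m\Big(1+\sum_{j\ge1}\alpha_i^jy_j\Big).
$$
To expand~(\ref{e2}) we need only those $\beta$ that have at most $m$ parts equal to $1$, and whose
other parts have sum at most $6g-6$. We multiply out the product, retaining only these
$(m+1)e^{O(\sqrt g)}$ monomials. For $g\le1$ the known formulas for $F_0$ and $F_1$ (see~\cite{GJ}) are used instead. \qed

\section{A congruence for the number of ramified coverings}

Let $q=e^u$ and
$$
f_\alpha(q)=\vartheta(\alpha)\sum_{g\ge0}\mu^{(g)}(\alpha)\frac{u^r}{r!},
$$
regarded as a power series in $q-1$. Hurwitz's formula for genus zero gives
\begin{equation}\label{e6}
f_{(1^w)}(q)=w^{w-3}(q-1)^{2w-2}+\cdots.
\end{equation}

\begin{proposition}\label{P1}
Let $\ell$ be odd and $2w\le\ell+1$. Let $\alpha$ be a partition of $w(\ell+1)$ into $m$ parts, none
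equal to $1$. Then $\ell^wf_\alpha$ is $\ell$-integral, and
$$
\ell^w\,[(q-1)^{\ell m+2w-2}]\,f_\alpha\equiv
(-1)^w\,w^{w-3}\,\alpha_1\cdots\alpha_m\;\nu(\alpha;\ell+1)\pmod\ell .
$$
The left hand side involves $\mu^{(g)}(\alpha)$ only for $2g\le(\ell-1)(m-w)$.
\end{proposition}

For example, take $\ell=3$, $w=2$ and $\alpha=(4,2,2)$. Then
$f_\alpha=\frac{2048}3(u^9+\frac{34}3u^{11}+\cdots)$, and the two sides are $2048\cdot70$ and $8$.

We use the operators $\mathcal E$ of Okounkov and Pandharipande (\cite{OP}, Section~2), acting on
symmetric functions. For nonnegative integers $a,j$, not both zero, put $E(a,j)=\mathcal E_{j\ell-a}(au)$.
This operator changes the degree by $a-j\ell$. With $\{k\}=q^{k\ell/2}-q^{-k\ell/2}$,
the properties we need are the following.
\begin{enumerate}
\item[(E1)] $E(0,1)=\ell\,\partial/\partial p_\ell$, and
$E(\beta_1,0)\cdots E(\beta_k,0)\,1=\sum_\lambda\chi^\lambda(\beta)q^{c(\lambda)}s_\lambda$.
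\item[(E2)] If $a>j\ell$, the matrix of $E(a,j)$ in the Schur basis has entries in $\ints[q^{\pm1/2}]$.
If $a\le j\ell$, then $E(a,j)\,1$ is a scalar.
\item[(E3)] $[E(a,j),E(a',j')]=\{ja'-j'a\}\,E(a+a',j+j')$.
\end{enumerate}

Let $\ex$ be the linear functional with $\ex(s_\lambda)=\chi^\lambda(1)/|\lambda|!$. Define the cumulant
$$
\kappa(A_1,\ldots,A_k)=\sum_\Pi(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{I\in\Pi}\ex(A_I\,1),
$$
where $\Pi$ runs over the set partitions of $\{1,\ldots,k\}$, and $A_I$ is the product of the $A_i$, $i\in I$,
in their given order. Directly from the definition,
\begin{equation}\label{e7}
\kappa(\ldots,A,A',\ldots)=\kappa(\ldots,A',A,\ldots)+\kappa(\ldots,[A,A'],\ldots).
\end{equation}
If $k\ge2$ and $A_k1$ is a scalar, then this scalar factors out of every term and the cumulant vanishes.
By~(\ref{e4}) and (E1),
$$f_\alpha=\kappa(E(\alpha_1,0),\ldots,E(\alpha_m,0)).$$

\proof {\bf [Proposition~\ref{P1}]}
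Let $\beta$ be a partition of $j\ell+k$ with $0\le j,k<\ell$, and put $E_\beta=\prod_iE(\beta_i,0)$.
The eigenvalues of a permutation of order $\ell$ are $\ell$-th roots of unity, so
$\chi^\lambda(1)\equiv\chi^\lambda(\ell^j1^k)$ modulo $\ell$. Wilson's theorem gives
$(j\ell+k)!/\ell^j\equiv(-1)^jj!\,k!$. Therefore
\begin{equation}\label{e8}
\ell^j\ex(E_\beta1)\equiv\frac{(-1)^j}{j!}\ex\big(E(0,1)^jE_\beta1\big),
\end{equation}
and both sides are $\ell$-integral. We claim that
\begin{equation}\label{e9}
\ell^wf_\alpha\equiv\frac{(-1)^w}{w!}\,
\kappa\big(\underbrace{E(0,1),\ldots,E(0,1)}_w,E(\alpha_1,0),\ldots,E(\alpha_m,0)\big).
\end{equation}
Indeed, let $\Pi$ be a set partition of the parts of $\alpha$, and let $j_I=\lfloor\sum_{i\in I}\alpha_i/\ell\rfloor$,
so that $\sum_Ij_I\le w$. On the left, $\Pi$ contributes modulo $\ell$ only if $\sum_Ij_I=w$.
On the right, a block contributes zero if it lowers the degree. So again $\sum_Ij_I=w$, and the
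block $I$ receives exactly $j_I$ copies of $E(0,1)$. These can be distributed in $w!/\prod_Ij_I!$ ways,
and~(\ref{e9}) follows from~(\ref{e8}).

We evaluate the cumulant by commutation, in the manner of Johnson~\cite{Jo}.
Move the rightmost copy of $E(0,1)$ to the right, one place at a time, using~(\ref{e7}) and (E3).
At each step the moving operator either passes its neighbour or absorbs it.
Stop as soon as it raises the degree. If it reaches the last place without doing so, the term
vanishes by (E2); it is not the only argument, since the arguments together raise the degree by $w$.
Repeat this for each remaining copy of $E(0,1)$.

The result is a sum of terms of the form
$$
\{k_1\}\cdots\{k_{w+m-b}\}\;\kappa\big(E(n_1,j_1),\ldots,E(n_b,j_b)\big),
$$
in which the numbers $n_i-j_i\ell$ are positive and have sum $w$. In particular $b\le w$.
These cumulants are $\ell$-integral series in $q-1$, by (E2) and because $w<\ell$. Moreover
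$$\{k\}\equiv(q^{k/2}-q^{-k/2})^\ell\equiv k(q-1)^\ell+\cdots\pmod\ell.$$
Thus, modulo $\ell$, the terms with $b<w$ are divisible by $(q-1)^{\ell m+\ell}$, and they do not affect
the required coefficient.

If $b=w$, then $n_i=j_i\ell+1$ for all $i$. No part of $\alpha$ equals $1$, so every $j_i\ge1$.
Since $\sum_ij_i=w$, every $j_i=1$. Hence each copy of $E(0,1)$ has absorbed a set of parts with sum $\ell+1$.
Conversely, each ordered partition of the parts into such sets arises exactly once, because the
operator keeps moving while the sum absorbed is at most $\ell$. Absorbing $\alpha_i$ contributes
$\{\alpha_i\}$, and $E(\ell+1,1)$ is $E(1,0)$ with $q$ replaced by $q^{\ell+1}$.
The terms with $b=w$ therefore add up to
$$
w!\;\nu(\alpha;\ell+1)\,\{\alpha_1\}\cdots\{\alpha_m\}\,f_{(1^w)}(q^{\ell+1}),
$$
and the congruence follows from~(\ref{e6}) and~(\ref{e9}). The last statement is the inequality
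$r\le\ell m+2w-2$. \qed

\section{A congruence for the coefficients of the general form}

In this section $\ell=2\gamma+1\ge5$. Put $y_I=\sum_{i\in I}y_i$, let $Y$ be the sum of all the variables, and let
$$
U_{g,m}=\sum_{d_1,\ldots,d_m\ge0}\langle\tau_0^2\tau_{d_1}\cdots\tau_{d_m}\rangle_g\,y_1^{d_1}\cdots y_m^{d_m}.
$$
This is homogeneous of degree $3g+m-1$. We write $U_{g,I}$ for the same polynomial in the
variables indexed by $I$. We have $U_{g,1}=y_1^{3g}/(24^gg!)$ and $U_{0,2}=Y$.
For $2g+m\ge3$, the string equation says that $U_{g,m}/Y^2$ is the generating polynomial of the
numbers $\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_g$.

The Witten--Kontsevich theorem~\cite{Wi,Ko}, written for these polynomials as in Liu and Xu~\cite{LX}, states that for each $i$
\begin{equation}\label{e10}
\Big(2y_i\frac{\partial}{\partial y_i}+1-\frac{y_i}Y\Big)U_{g,m}
=\frac{y_iY^2}4\,U_{g-1,m}+y_i\sum_{I\ni i}\Big(2+\frac{y_J}{y_I}\Big)U_{g_1,I}U_{g_2,J}.
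\end{equation}
The sum is over $g_1+g_2=g$ and ordered decompositions $I\sqcup J=\{1,\ldots,m\}$ into nonempty sets.
Summing over $i$ gives
\begin{equation}\label{e11}
(2g+m-1)\,U_{g,m}=\frac{Y^3}{12}\,U_{g-1,m}+\frac Y2\sum U_{g_1,I}U_{g_2,J}.
\end{equation}

The next lemma is a special case of the theorem of Holmes~\cite{Ho}; we include a direct proof.

\begin{lemma}\label{L1}
If $g<\gamma$, then $U_{g,m}$ is $\ell$-integral.
\end{lemma}
\proof We use induction on $g+m$, the case $m=1$ being clear. Let $m\ge2$, and suppose that the
polynomial $U_{g,m}/Y$ is not $\ell$-integral. Multiply it by the least power of $\ell$ that makes it so,
and let $V\ne0$ be the reduction modulo $\ell$. The right hand side of~(\ref{e10}) is an $\ell$-integral
polynomial, by induction and Gauss's lemma. Hence
$$Y\Big(2y_i\frac{\partial V}{\partial y_i}+V\Big)+y_iV=0\qquad\mbox{for every }i.$$
If $a$ is the multiplicity in $V$ of any one of the factors $y_1,\ldots,y_m,Y$, this equation gives
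$2a+1\equiv0$, so $a\ge\gamma$. Thus $3g+m-2\ge(m+1)\gamma\ge3\gamma+m-2$, a contradiction. \qed

\medskip
Put $T_{g,m}=(2g+m-1)!\,U_{g,m}$, and
$$
C(y_1,y_2)=b\,(y_1y_2)^\gamma(y_1+y_2)^{\gamma+1},\qquad b=-\frac1{(-8)^\gamma\gamma!}.
$$

\begin{proposition}\label{P2}
Every $T_{g,m}$ is $\ell$-integral. For $g\ge0$ and $m\ge2$,
$$
T_{g+\gamma,m}\equiv\sum_{i<j}C(y_i,y_j)\;T_{g,m-1}\big(y_i+y_j,(y_k)_{k\ne i,j}\big)\pmod\ell .
$$
\end{proposition}
\proof Consider the ring of $\ell$-integral polynomials in $u,G_0,G_1,\ldots$. Let $D$ and $\delta$ be
its commuting derivations determined by
$$Du=0,\qquad DG_k=G_{k+1},\qquad\delta u=1,\qquad\delta G_0=G_0G_1+\frac u{12}G_3.$$
For $P$ in this ring, let $\sigma_I(P)$ be the coefficient of $\epsilon_I=\prod_{i\in I}\epsilon_i$ in $P$
after the substitution $u=0$, $G_k=\sum_i\epsilon_iy_i^k$, where $\epsilon_i^2=0$.

Put $D\epsilon_I=y_I\epsilon_I$. Then~(\ref{e11}) says that
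$G=\sum_{g}\sum_{I\ne\emptyset}u^{2g+|I|-1}U_{g,I}\,\epsilon_I$ satisfies
$$\frac{\partial G}{\partial u}=G\,DG+\frac u{12}D^3G,\qquad G|_{u=0}=\sum_i\epsilon_i.$$
By Taylor's theorem, $\sigma_I(\delta^NG_0)=T_{g,I}$ if $N=2g+|I|-1$ for an integer $g\ge0$, and
$\sigma_I(\delta^NG_0)=0$ otherwise. This proves the integrality.

Modulo $\ell$, the operator $\delta^\ell$ is again a derivation, by Leibniz's rule. It commutes with $D$
and annihilates $u$. Since $\sigma_I(DP)=y_I\sigma_I(P)$, applying it to each factor of a monomial shows that
\begin{equation}\label{e12}
\sigma_{\{1,\ldots,m\}}(\delta^\ell P)\equiv
\sum_{I\ne\emptyset}\sigma_I(\delta^\ell G_0)\cdot\sigma(P)\big(y_I,(y_k)_{k\notin I}\big),
\end{equation}
where the last factor is taken in $m-|I|+1$ variables.

Now $\sigma_I(\delta^\ell G_0)$ is zero unless $2g'+|I|-1=\ell$ for an integer $g'\ge0$, and then it equals $\ell!\,U_{g',I}$.
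If $|I|>2$, then $g'<\gamma$, and this vanishes modulo $\ell$ by Lemma~\ref{L1}.
For $|I|=2$, solving~(\ref{e11}) gives
$$
\sum_{g'\ge0}u^{2g'+1}U_{g',2}=Ye^{u^2Y^3/24}\int_0^ue^{-v^2y_1y_2Y/8}\,dv .
$$
In the coefficient of $u^\ell$, the only denominator divisible by $\ell$ comes from integrating $v^{\ell-1}$.
Hence $\ell!\,U_{\gamma,2}\equiv C(y_1,y_2)$. Take $P=\delta^{2g+m-2}G_0$ in~(\ref{e12}). \qed

\medskip
For $\ell=5$, $g=0$ and $m=2$, the proposition gives $5!\,\langle\tau_2\tau_3\rangle_2\equiv3$.
This agrees with the coefficient $29/5760$ in~(\ref{e1}).

\begin{corollary}\label{C1}
Let $w\ge4$, $g_0\ge0$ and $d_0=3g_0+w-2$, with $d_0<\gamma$ and $2w<\ell$.
Let $k\in\{2,3\}$, and put $m=kw$, $j=(k-1)w$ and $g=g_0+j\gamma$.
Let $e_1,\ldots,e_m\in\{1,\ldots,\gamma\}$ have sum $w(\gamma+1)$. Suppose that, in each partition counted by
$\nu(e;\gamma+1)$, every block has $k$ elements, exactly one of which is at most $w$. Put
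$$d_i=\gamma+e_i+(k-2)\ell\quad(1\le i\le w),\qquad d_i=\gamma+e_i\quad(w<i\le m).$$
Then
$$
(2g+m)!\,\langle\tau_{d_0}\tau_{d_1}\cdots\tau_{d_m}\rangle_g\equiv
\frac{(2g_0+w)!\;j!\;b^j\,(\gamma+1)!^w}{24^{g_0}g_0!\;e_1!\cdots e_m!}\;\nu(e;\gamma+1)\pmod\ell,
$$
and the factor multiplying $\nu$ is invertible modulo $\ell$.
\end{corollary}
\proof Apply Proposition~\ref{P2} $j$ times in the variables $y_0,\ldots,y_m$. Each application merges
two blocks of variables. Collecting the sequences of mergers by the resulting set partition $\Pi$, which
has $w+1$ blocks, we obtain
\begin{equation}\label{e13}
\frac{T_{g,m+1}}{Y^2}\equiv j!\sum_\Pi\frac{T_{g_0,w+1}\big((y_I)_{I\in\Pi}\big)}{Y^2}\prod_{I\in\Pi}C_I .
\end{equation}
Here $(|I|-1)!\,C_I$ is the sum, over the sequences of mergers that unite $I$, of the product of the factors $C$.
Thus $C_I$ is homogeneous of degree $(|I|-1)(3\gamma+1)$. If $|I|\ge2$, it is divisible by $y_i^\gamma$ for each $i\in I$.
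If $|I|$ is $2$ or $3$, then
\begin{equation}\label{e14}
C_I\equiv b^{|I|-1}\,y_I^{\gamma+1}\Big(\sum_{i\in I}y_i^\ell\Big)^{|I|-2}\prod_{i\in I}y_i^\gamma .
\end{equation}
For $|I|=3$ this follows from $\sum_{i<i'}(y_i+y_{i'})^\ell\equiv2\sum_iy_i^\ell$.

Take the coefficient of $y_0^{d_0}\cdots y_m^{d_m}$ in~(\ref{e13}). Since $d_0<\gamma$, the set $\{0\}$ must be a block.
The polynomial $T_{g_0,w+1}/Y^2$ has degree $d_0$, so it contributes only its coefficient of $y_0^{d_0}$.
By the string equation this is $(2g_0+w)!/(24^{g_0}g_0!)$.

Each of the other $w$ blocks must satisfy $\sum_{i\in I}d_i=(|I|-1)(3\gamma+1)$. Modulo $\ell$, this says that
$\sum_{i\in I}e_i\equiv\gamma+1$. These $w$ sums are positive and add up to $w(\gamma+1)$, so each
equals $\gamma+1$. By~(\ref{e14}), each such block contributes $b^{k-1}(\gamma+1)!/\prod_{i\in I}e_i!$.
Finally, every factorial in the factor multiplying $\nu$ is that of an integer less than $\ell$. \qed

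\section{Proof of the lower bounds}

To treat every large genus, we use the following case of the equidistribution estimate of
Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen (\cite{MRSTT}, Section~1).
For a fixed smooth function $W$ on $\mathbb R^2/\ints^2$, and $2\le A\le P^2$,
\begin{equation}\label{e15}
\sum_{P\le\ell\le2P}W\Big(\frac A\ell,\frac A{\ell^2}\Big)
=\int_P^{2P}W\Big(\frac At,\frac A{t^2}\Big)\frac{dt}{\log t}+O\Big(\frac P{\log^2P}\Big).
\end{equation}

\proof {\bf [Theorem~\ref{T2}]}
In~(\ref{e15}), take $A=2g$, $P=10\sqrt g$ and $W(\xi,\eta)=\omega(\xi+\eta)$, where $\omega\ge0$ is smooth,
nonzero and supported in $[0.1,0.2]$ modulo $1$. The absolute value of the derivative of $A/t+A/t^2$
lies between two positive constants, so the integral has order $P/\log P$.
Also $2g/(\ell-1)=A/\ell+A/\ell^2+o(1)$. Hence, for large $g$, there is a prime $\ell=2\gamma+1\in[P,2P]$ with
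$$g=w\gamma+g_0,\qquad0\le g_0\le\gamma/4.$$
Then $\sqrt g/10-1\le w\le\gamma/24$ and $d_0=3g_0+w-2<\gamma$.

The set $\{1,\ldots,\lfloor\gamma/2\rfloor\}$ has at least $12^w$ subsets of size $w$, and their sums
take at most $g$ values. Choose a family $\mathcal S$ of at least $12^w/g$ such subsets with the same sum.

The $\psi_i$ are algebraically independent, being linearly independent forms in the $p_ks^k$.
So we may set $\psi_1=0$, and then $Q=\sum_\theta K_\theta^{(g)}\psi_\theta$ is a sum of $S$ products of linear forms.
Write $\partial_d=\partial/\partial\psi_d$, and for $X,X'\in\mathcal S$ put
$$
H_{X,X'}=\Big(\partial_{d_0}\prod_{e\in X}\partial_{\gamma+e}\prod_{e\in X'}\partial_{2\gamma+1-e}\Big)Q\,\Big|_{\psi=0}.
$$
By~(\ref{e3}), this is the intersection number of Corollary~\ref{C1} with $k=2$. The sequence
$(e_i)$ consists of the elements of $X$, followed by the numbers $\gamma+1-e$ for $e\in X'$.

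No single term of this sequence equals $\gamma+1$, so a partition counted by $\nu$ consists of $w$ pairs.
A pair has sum $\gamma+1$ only if it comes from an element of $X$ and the same element of $X'$.
Thus $\nu$ is $1$ if $X=X'$, and $0$ otherwise. Consequently $(2g+2w)!\,H$ is, modulo $\ell$, an invertible
diagonal matrix, and $H$ has rank $|\mathcal S|$.

On the other hand, a product of linear forms contributes to $H$ only if it has $2w+1$ factors.
Its contribution has rank at most $\binom{2w+1}w\le4^w$, since each choice of the $w$ factors on which the
derivatives indexed by $X$ act gives a matrix of rank at most one. Hence $S\ge3^w/g$, which exceeds
$e^{\sqrt g/10}$ for large $g$. \qed

\medskip
For Theorem~\ref{T3} we must encode a hard problem in the numbers $\nu$, using integers that are as
small as possible. The following lemma is proved in Appendix~\ref{A1}.

\begin{lemma}\label{L2}
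Let $\Gamma$ be a bipartite graph with $N$ vertices in each class, at least one edge, and degrees at most $3$.
Let $M\ge2$ and $M^d\ge3N$. There are integers $w\ge4$ and $B_0$, both $O(dM^{d+1})$, with the following property.
For every $B\ge B_0$ one can construct, in time $(wB)^{O(d)}$, a family of sequences
$e=(e_1,\ldots,e_{3w})$, each with a divisor $\omega_e$ of $w!$, such that
\begin{enumerate}
\item[\rm(i)] $B/4<e_i<B/2$ and $\sum_ie_i=wB$;
\item[\rm(ii)] every set $I$ with $\sum_{i\in I}e_i=B$ has three elements, exactly one of which is at most $w$;
\item[\rm(iii)] the number of perfect matchings of $\Gamma$ is $\sum_e\nu(e;B)/\omega_e$.
\end{enumerate}
\end{lemma}

\proof {\bf [Theorem~\ref{T3}(b),(c)]}
The description of $n!\,\mu^{(g)}(\alpha)$ by transpositions shows that it lies in $\#{\rm P}$.

Counting the perfect matchings of a bipartite graph is $\#{\rm P}$-hard~\cite{Va}. Under $\#$ETH it cannot be
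done in time $2^{o(N)}$ for graphs with $O(N)$ vertices and edges~\cite{Cu}.
A vertex of degree greater than $3$ may be replaced by a path on three vertices, with two of its edges
attached to one end and the others to the other end. This preserves the number of perfect matchings,
so both statements hold for the graphs $\Gamma$ of Lemma~\ref{L2}.

Let $X$ be a sufficiently large constant multiple of $dM^{d+1}$, and let $\ell=2\gamma+1$ be a prime in $[X,2X]$.
By (iii), the number of perfect matchings can be found modulo $\ell$ in either of two ways.
\begin{itemize}
\item Take $B=\ell+1$, and apply Proposition~\ref{P1} to the partition $\alpha$ with parts $e_i$.
This requires $\mu^{(g)}(\alpha)$ for $n=w(\ell+1)$ and $g\le w(\ell-1)$.
\item Take $B=\gamma+1$, and apply Corollary~\ref{C1} with $k=3$ and $g_0=0$.
Every $d_i\ge2$, so by~(\ref{e3}) this requires, for each $e$, one coefficient $K_\theta^{(g)}$ without a $\lambda$-class,
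in genus $g=w(\ell-1)$.
\end{itemize}
The product of these primes exceeds $3^N$, by the prime number theorem, and $\Gamma$ has at most $3^N$
perfect matchings. The Chinese remainder theorem therefore gives their number.

With $d=1$ and $M=3N$, the reduction takes polynomial time. This proves (b).
With $M=2$ and $d=\lceil\log_23N\rceil$, it takes time $2^{O(\log^2N)}$, and every $g$ and $n$ that occurs is
$O(N^2\log^2N)$. An algorithm with exponent $o(\sqrt g/\log g)$ would then count the perfect matchings
in time $2^{o(N)}$. This proves (c). \qed

\appendix
\section{Perfect matchings and partitions into triples}\label{A1}

We prove Lemma~\ref{L2}. The first step is to replace each edge of $\Gamma$ by a path of odd length,
which does not change the number of perfect matchings. The new graph $\Gamma'$ is arranged in layers $0,1,\ldots,12d-3$.
Each layer is a subset of $\ints^2$. A point $\xi$ of layer $i$ is adjacent to a point $\xi'$ of layer $i+1$
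precisely when $\xi'-\xi\in\Delta_i$, and there are no other edges. Unless specified below, $\Delta_i=\{(0,0)\}$.

Number the vertices of each class of $\Gamma$ from $0$ to $N-1$, and give the edges at a vertex $v$
distinct labels among $3v,3v+1,3v+2$. Choose a permutation of $\{0,\ldots,M^d-1\}$ that takes the left label
of each edge to its right label. By the rearrangeability of Bene\v s networks~\cite{Be}, it is a product
of $2d-1$ permutations, each altering only the digit in one fixed position in base $M$.
These factors can be found in polynomial time.

Layer $0$ consists of the points $(3v,0)$, which represent the left vertices. Layer $1$ consists of the
points $(x,0)$ for the left labels $x$, and $\Delta_0=\{(0,0),(1,0),(2,0)\}$.

Suppose that layer $i$ holds the point $(x,0)$ for the current label $x$ of each edge, and that the next
permutation alters the digit of $M^j$. It sends $x$ to $x'=x+(t-M)M^j$, where $0<t<2M$ depends on $x$.
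For each edge we add the following points, with $0\le y\le t$:
$$
\begin{array}{c|c|c|c|c}
\mbox{layers}&i+1,\ i+2&i+3&i+4,\ i+5&i+6\\ \hline
\mbox{points}&(x,y)&(x,t)&(x+yM^j,\,t-y)&(x',0)
\end{array}
$$
We set
$$
\Delta_{i+1}=\{(0,0),(0,-1)\},\quad\Delta_{i+4}=\{(0,0),(-M^j,1)\},\quad\Delta_{i+5}=\{(-M^{j+1},0)\}.
$$
These points form a path from $(x,0)$ in layer $i$ to $(x',0)$ in layer $i+6$.
Paths belonging to different edges are disjoint and not adjacent. Indeed, a point $(\xi_1,\xi_2)$ determines
$x=\xi_1$ in layers $i$ to $i+3$, and it determines $x'=\xi_1+\xi_2M^j-M^{j+1}$ in layers $i+3$ to $i+5$.

After the last permutation, repeat the last layer once. Then add a layer of points $(3v,0)$ for the right
vertices, with $\Delta_{12d-4}=\{(0,0),(-1,0),(-2,0)\}$. This completes $\Gamma'$.
Its even layers and its odd layers contain the same number $w=O(dNM)$ of vertices, and $w\ge4$.

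Next we form three lists of $w$ vectors in $\ints^3$. A vertex $\xi$ in layer $i$ is represented by
$(i,(-1)^i\xi)$, in the first list if $i$ is even and in the second if $i$ is odd. An edge from $\xi$ in layer $i$
to $\xi+\eta$ in layer $i+1$ has {\em type} $(-2i-1,(-1)^i\eta)$. There are $O(d)$ types, and the type of an edge
and the vectors of its two ends add up to zero.

The third list is any multiset of $w$ types for which all $3w$ vectors add up to zero and
\begin{equation}\label{e16}
2\sum_{\rm vertices}i^2-\sum_{\rm types}(2i+1)^2=w.
\end{equation}
There are at most $(w+1)^{O(d)}$ such multisets. The types of the edges of a perfect matching always form one of them.

Consider a partition of the three lists into triples of sum zero, each containing one vector from each list.
If the two vertices of a triple lie in layers $i$ and $i'$, then~(\ref{e16}) says that the sum of the $w$ odd
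squares $(i-i')^2$ is $w$. So $|i-i'|=1$ in every triple, and the triple is an edge of $\Gamma'$ with its type.
The number of these partitions is therefore the number of perfect matchings with the given multiset of
types, multiplied by the product $\omega_e$ of the factorials of its multiplicities.

It remains to pass to positive integers. The three coordinates are $O(d)$, $O(M^d)$ and $O(M)$.
Apply the map $(i,x,y)\mapsto i+A_1x+A_1A_2y$, where $A_1=O(d)$ and $A_2=O(M^d)$ exceed three times the
largest absolute values of the first and second coordinates. Three vectors then have sum zero if and only if
their images do. The images are bounded in absolute value by some $R=O(dM^{d+1})$, and we may take $R\ge M^d$.

Let $B\ge B_0=100(R+2)$. Add $\lfloor0.27B\rfloor$ to the numbers of the first list and $\lfloor0.31B\rfloor$ to those
of the second. To those of the third, add the remainder of $B$. The resulting numbers $e_1,\ldots,e_{3w}$ lie within $B/100$ of
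$0.27B$, $0.31B$ and $0.42B$ respectively. Any two have sum less than $B$, and any four have sum greater than $B$.
Every sum of three terms from $\{27,31,42\}$, other than $27+31+42$, differs from $100$ by at least $4$.
So the sets with sum $B$ are exactly the triples considered above, and (i), (ii) and (iii) follow. \qed

\end{document}
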